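\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{\bm{\mathcal A}}
\newcommand{\NS}{{\cal N}_{\rm Siv}}
\newcommand{\NC}{{\cal N}_{\rm Col}}
\newcommand{\re}{{\rm Re}\,}

\begin{document}
\title{Single spin asymmetries in $\bm{\ell p\to h+X}$ near threshold:\\ factorization and all-order resummation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive an all-order factorization formula for the transverse single spin asymmetry (SSA), $A_N$, in $\ell p^\uparrow\to h+X$ near partonic threshold, and resum its large logarithms. The Sivers and Collins terms are both given by the quark form factor times a Wilson-line correlator in a background gluon field. We compute this correlator at one loop, which gives the threshold part of the so far unknown QCD correction to the Collins term. The double logarithms cancel in $A_N$ to all orders. At next-to-leading logarithmic accuracy the numerator is fixed by the transversity and by the first moments of the Sivers and Collins functions, taken at a soft scale.
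\end{abstract}

\section{Introduction}

This paper studies the left-right asymmetry of hadrons produced in lepton-proton collisions, with the final lepton undetected, to all orders in $\alpha_s$ in the threshold region.

Anselmino et al.~\cite{source} proposed this observable as a test of transverse momentum dependent (TMD) factorization for processes with one large scale. It has since been measured by HERMES~\cite{hermes}, and it has been computed in two ways: $i)$ by assuming TMD factorization at tree level~\cite{source,gpm}; $ii)$ in collinear twist-3 factorization~\cite{QS}.

In the second approach the leading order (LO) is complete~\cite{LO,LIR}. The denominator of $A_N$ is known at next-to-leading order (NLO), and the corrections are large~\cite{HSV}. The most advanced result for the numerator is the NLO calculation of the Sivers-type term by Rein, Schlegel, Tollk\"uhn and Vogelsang~\cite{RSTV}. They found that its leading threshold logarithm is the unpolarized one, while the next logarithm has a different colour structure. The Collins-type term is of comparable numerical importance~\cite{Fitz}. It is known at NLO for semi-inclusive deep inelastic scattering (SIDIS) integrated over transverse momentum~\cite{SS}, but only at LO for our process. Ref.~\cite{Fitz} noted that threshold resummation may be needed. To our knowledge none exists for either term.

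Our aim is to supply it. The new results are the factorization formula~(\ref{master}), the one-loop Collins kernel~(\ref{NC}), and the resummed asymmetry~(\ref{AN}) and~(\ref{NLL}). They also show in what form the TMD hypothesis of Ref.~\cite{source} survives radiative corrections.

Several ideas are borrowed. The dominance of derivative terms near threshold is due to Qiu and Sterman~\cite{QS}. Leading-twist threshold resummation for one-particle inclusive cross sections was developed in Ref.~\cite{thr}, and we use the renormalization-group method of Ref.~\cite{BNP}. Background fields were used for TMD evolution and for the matching of the Sivers function in Ref.~\cite{bg}. Large-$x$ resummation for the TMDs themselves, a related two-scale problem, was studied in Ref.~\cite{largex}.

\section{Threshold approach to $\bm{\ell p\to h+X}$}

We use the frame of Ref.~\cite{source}. The proton (momentum $P$) moves along $+Z$ in the $p-\ell$ c.m.\ frame with spin along $\pm Y$, and the hadron (momentum $P_h$) lies in the $X-Z$ plane with $P_h^X=P_T>0$. We work with one-photon exchange and neglect masses. With $l$ the lepton momentum, let $s=2l\cdot P$, $t=-2P\cdot P_h$, $u=-2l\cdot P_h$, and $\hat s=xs$, $\hat t=xt/z$, $\hat u=u/z$. Define
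\be
p_T=\frac{P_T}{z},\qquad v=1+\frac{\hat t}{\hat s},\qquad x_0=\frac{-u}{zs+t},\qquad
\eta=\frac{\hat s+\hat t+\hat u}{\hat s+\hat t}=1-\frac{x_0}{x}\,.
\ee
Partonic threshold is $\eta=0$. There $Q^2=-\hat t$, $p_T^2=\hat t\hat u/\hat s$, and the recoil momentum $r=l+xP-P_h/z$ is light-like. We count $\eta\sim1/N$, where $N$ is the Mellin variable conjugate to $x$, and we take $\Lambda_{\rm QCD}\ll p_T/N\ll p_T\sim Q$.

From now on ``transverse'' means orthogonal to both $P$ and $P_h$. The transverse plane is spanned by $\hat Y$ and by the unit vector $e=\hat X+P\,P_T/(P\cdot P_h)$. At threshold the vector $\rho=2r/(-\hat u)$ satisfies
\be
\rho\cdot xP=1,\qquad \rho\cdot P_h/z=1/v,\qquad \rho\cdot e=2/p_T\,. \label{rho}
\ee
Let the incoming and outgoing quarks have components $k_e$ and $p_e$ along $e$, and let the unobserved soft partons carry momentum $K$. Up to terms of relative order $1/N$, the final lepton is on shell when
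\be
\eta+\frac{2}{p_T}\,(k_e-p_e)-\rho\cdot K=0\,. \label{shell}
\ee

We write $A_N=d\Delta\sigma/d\sigma$ with $d\Delta\sigma=(d\sigma^\uparrow-d\sigma^\downarrow)/2$. Our factorization formula, valid to all orders in $\alpha_s$ up to relative corrections of order $1/N$ times logarithms, is
\begin{align}
E_h\frac{d\sigma}{d^3P_h}&=\frac{2\alpha^2}{-su}\sum_qe_q^2\int_{z_0}^1\frac{dz}{z}\,H\,\sigma_U\,D(z)\;S\otimes f\,,\label{unp}\\
E_h\frac{d\Delta\sigma}{d^3P_h}&=\frac{2\alpha^2}{-su}\sum_qe_q^2\int_{z_0}^1\frac{dz}{z}\,H\,\frac{2}{p_T}
\Big\{-\sigma_U\,D(z)\big[S\otimes T'-\NS\big]\nonumber\\
&\hspace{5.6cm}+\sigma_T\big[C(z)\,S\otimes h_1'-\NC\big]\Big\}\,.\label{master}
\end{align}
Here $z_0=-(t+u)/s$, flavour labels are suppressed, and the elementary cross sections are
\be
\sigma_U=\frac{\hat s^2+\hat u^2}{\hat t^2}=\frac{1+v^2}{(1-v)^2}\,,\qquad
\sigma_T=-\frac{2\hat s\hat u}{\hat t^2}=\frac{2v}{(1-v)^2}\,.
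\ee
The functions $f$, $h_1$ and $D$ are the unpolarized distribution, the transversity and the unpolarized fragmentation function. A square bracket denotes an argument $x=x_0/(1-\eta)$, so $f[0]=f(x_0)$. A prime denotes $d/d\eta$, and $S\otimes f=\int d\eta\,S(\eta)f[\eta]$. The hard factor $H(Q^2,\mu)$ is the squared $\overline{\rm MS}$ quark form factor. The soft function $S$ and the terms ${\cal N}$, which start at order $\alpha_s$, are defined below. Equation~(\ref{unp}) is the standard leading-twist formula.

The first line of Eq.~(\ref{master}) is the Sivers term and the second is the Collins term. To define their correlators, let $\bar n$ be the direction of the hadron concerned ($P$ or $P_h$), and let $n$ be the other direction. Choose the gauge $n\cdot A=0$. Write $\cA=g\bm A^a_\perp t^a$, with the sign for which the kinetic momentum is $-i\bm\nabla_\perp-\cA$, and let $\cA$ vanish at the far end of the Wilson line along $n$. We denote by $\langle O\rangle_P$ the matrix element that defines $f$, for a $p^\uparrow$, with $O$ inserted at the quark field in the amplitude. Similarly $\langle O\rangle_h$ is the one that defines $D$, for a quark polarized along $+Y$. Let $\cA_\zeta$ be the Fourier component carrying a fraction $\zeta$ of the total momentum $xP$ or $P_h/z$. Then
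\be
\langle k_e\rangle_P=T(x,x),\quad
\langle \bm e\cdot\cA_\zeta\rangle_P=\frac{T(x-\zeta x,x)}{i\pi(\zeta-i0)},\quad
\langle p_e\rangle_h=C(z),\quad
\langle \bm e\cdot\cA_\zeta\rangle_h=G(z,\zeta). \label{defs}
\ee
The real symmetric function $T(x_1,x_2)$ is the Qiu--Sterman function. That it appears in both of the first two relations is the identity of Ref.~\cite{BMP03}. In Eq.~(\ref{master}), $T'=dT[\eta,\eta]/d\eta$. In terms of the Sivers and Collins functions of Ref.~\cite{source},
\be
T(x,x)=\frac14\int d^2k_\perp\,k_\perp\,\Delta^N\!f_{q/p^\uparrow}=-Mf_{1T}^{\perp(1)},\qquad
C(z)=\frac1{4z}\int d^2p_\perp\,p_\perp\,\Delta^N\!D_{h/q^\uparrow}=M_hH_1^{\perp(1)}.
\ee
In the notation of Ref.~\cite{LIR}, $T=-\pi MF_{FT}$ and $\re G=M_h\,{\rm Im}\,\hat H_{FU}(z,z/(1-\zeta))/\zeta$. The function $G$ has support on $0<\zeta<1$, with no soft-gluon pole~\cite{MM}. We assume that $T$ is smooth across the diagonal and that $\int d\zeta\,G/\zeta$ converges, as the LO analysis of Ref.~\cite{LIR} already requires.

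We now derive Eq.~(\ref{master}) by the leading-region analysis customary in threshold resummation. It has two inputs. The first is collinear twist-3 factorization, which we assume; it was verified at one loop in Refs.~\cite{RSTV,SS}. It lets us compute coefficient functions with on-shell partons. The second is soft-gluon factorization~\cite{soft}. For one energetic quark in and one out, this states that the amplitude with any number of soft gluons is, at leading power, the Born amplitude times the form factor times a matrix element of two Wilson lines. We count $T$, $C$ and $\zeta G$ as order $\Lambda\equiv\Lambda_{\rm QCD}$, and each derivative with respect to a momentum fraction as order $N$.

$i)$ Since $r^2\sim Q^2/N$, every unobserved particle is soft, with momentum of order $Q/N$, or collinear to $r$. The lepton does not couple to gluons, so no propagator becomes singular when an energetic parton is collinear to $r$. Such states are weighted only by their phase space, and are suppressed by $1/N$ relative to $\delta(\eta)$. Emitting a soft fermion from an energetic line also costs $1/N$. This removes the gluon-initiated and gluon-fragmentation channels. It also removes quasi-real photon exchange, where the final lepton is soft. The veto on hard gluons suggested in Ref.~\cite{source} is therefore not needed at this accuracy. What remains is an energetic lepton and soft radiation.

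$ii)$ The loop momenta are hard, collinear to $P$ or $P_h$, or soft. Their transverse scales are $Q$, $Q/\sqrt N$ and $Q/N$. A twist-3 term is linear in one transverse vector $V$ of order $\Lambda$, which is a quark momentum or the field $\cA$. By homogeneity, $V$ is divided by the transverse scale of the subgraph it enters.

A hard subgraph thus gives $\Lambda/Q$. A collinear subgraph would give $\sqrt N\Lambda/Q$, but it conserves angular momentum about its axis. The vector $V$ must then be contracted with one from the hard or the soft subgraph, which costs $1/\sqrt N$, and the result is again $\Lambda/Q$. A soft external quark with fraction $\xi$ gives at most a soft-fermion pole, $\int d\xi\,\Lambda/(\xi Q)\sim\Lambda/Q$.

The larger order $N\Lambda/Q$ is reached in only two ways. Either $V$ is $k_e$ or $p_e$ in Eq.~(\ref{shell}), or it is a gluon with $\zeta\sim1/N$ entering the soft subgraph, which gives $\int d\zeta\,\Lambda/(\zeta^2Q)$.

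$iii)$ In both cases there is one energetic quark in and one out, and all external gluons are soft. Soft-gluon factorization then gives $H$ times the Born cross section times
\be
{\cal W}(\kappa)=\sum_X\delta(\kappa-\rho\cdot K_X)\,
\langle0|(W_h^\dagger W_P)^\dagger|X\rangle\langle X|W_h^\dagger W_P|0\rangle\,, \label{W}
\ee
with $\kappa$ fixed by Eq.~(\ref{shell}). Here $W_P$ and $W_h$ are the incoming and outgoing Wilson lines, and the gluon of the twist-3 correlator acts as a background field.

For $\cA=0$, ${\cal W}$ is the colour-singlet function $S(\kappa)$. Expanding $S(\eta+2(k_e-p_e)/p_T)$ to first order and integrating by parts in $\eta$ gives the terms $S\otimes T'$ and $S\otimes h_1'$. The part of ${\cal W}$ linear in $\cA$ defines $\NS$ and $\NC$. It does not depend on the quark spin, its colour structure can only be $t^a$, and $e$ is the only vector available. Hence only the correlators~(\ref{defs}) appear: $\NS$ is linear in $T[\eta_1,\eta_2]$, and $\NC$ is the real part of a bilinear form in $h_1[\eta]$ and $G(z,\zeta)$. This establishes Eq.~(\ref{master}).

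Wilson lines do not depend on the normalization of their directions. The only dimensionful invariant in Eq.~(\ref{W}) is therefore $\bm\rho_\perp^2=4/p_T^2$. It follows that, apart from an overall power and $\alpha_s(\mu)$, all the soft kernels depend only on $\mu/(\eta p_T)$ and on ratios of the small fractions $\eta_1$, $\eta_2$, $\eta$, $\zeta/v$.

Two limitations should be kept in mind. First, the expansion in $1/N$ organizes the coefficient functions. Its leading term dominates the hadronic asymmetry only if the correlators at large gluon momentum are not parametrically larger than near the diagonal. Second, the twist expansion here runs in $N\Lambda/p_T$. The pretzelosity $h_{1T}^\perp$ needs two powers of $k_e$ and one of $p_e$, so it enters at third order, in line with the numerical finding of Ref.~\cite{source}.

\section{Results}

We first state the one-loop ingredients in the $\overline{\rm MS}$ scheme. Let $L_Q=\ln(Q^2/\mu^2)$, $L=\ln(\mu/p_T)$ and $[1/\eta]_\mu=[1/\eta]_+-L\,\delta(\eta)$. The spin-independent factors are
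\begin{align}
H&=1+\frac{\alpha_sC_F}{2\pi}\Big(-L_Q^2+3L_Q-8+\frac{\pi^2}{6}\Big)\,,\label{H}\\
S&=\delta(\eta)+\frac{\alpha_sC_F}{\pi}\Big\{4\Big[\frac{\ln\eta}{\eta}\Big]_+-4L\Big[\frac1\eta\Big]_++\Big(2L^2-\frac{\pi^2}{12}\Big)\delta(\eta)\Big\}\,.\label{S}
\end{align}
For the Collins term, with $q=\zeta/v$,
\begin{align}
\NC=\frac{\alpha_sN_c}{2\pi}\int_0^1d\eta\;h_1[\eta]\int_0^1d\zeta\;\re G(z,\zeta)\,
\bigg\{&\frac2q\Big[\frac1\eta\Big]_\mu+\frac{2\eta}{q(\eta+q)^2}\nonumber\\
&-\frac1{(\eta+q)^2}\ln\frac{\mu^2\,q}{p_T^2\,\eta(\eta+q)^2}\bigg\}\,.\label{NC}
\end{align}
For the Sivers term, with $B(\eta,E)=(T[\eta,\eta]-T[\eta-E,\eta])/E$ and $\dot B=E\,\partial_EB$,
\begin{align}
\NS=\frac{\alpha_sN_c}{2\pi}\int_0^1d\eta\,\bigg\{&2\Big[\frac1\eta\Big]_\mu\big(T'-B(\eta,\eta)\big)
+\frac2\eta\,\dot B(\eta,\eta)\ln\frac{\mu}{\eta p_T}\nonumber\\
&+\frac1\eta\int_0^1dc\,\frac{2\dot B(\eta,\eta)-\dot B(\eta,c\eta)-\dot B(\eta,\eta/c)}{1-c}\bigg\}\,.\label{NS}
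\end{align}

Equation~(\ref{H}) is known~\cite{BNP}. To derive the other three, normalize $n\cdot\bar n=\rho\cdot\bar n=1$. By Eq.~(\ref{rho}) the background gluon has momentum $q\bar n$, with $q=\zeta$ on the proton side and $q=\zeta/v$ on the fragmentation side. The background $\cA(\tau)$ depends only on the coordinate $\tau=\bar n\cdot x$, and it does not couple directly to either Wilson line. Virtual corrections vanish: those without $\cA$ are scaleless, and those linear in $\cA$ have no transverse vector to contract it with.

For the emitted gluon field $a$ we choose $\bar n\cdot a=0$, so that only the line along $n$ radiates. Let the gluon have $\omega=\bar n\cdot K$, transverse momentum $\bm K$, and $E=n\cdot K=\bm K^2/2\omega$. The linearized Yang--Mills equations reduce to $D\cdot a=0$ and $D^2\bm a_\perp=0$. With $\cA$ in the adjoint representation these read
\be
n\cdot a=\frac{(\bm K-\cA)\cdot\bm a_\perp}{\omega}\,,\qquad
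i\partial_\tau\bm a_\perp=\frac{(\bm K-\cA)^2}{2\omega}\,\bm a_\perp\,.
\ee
To first order in $\cA$ the emission amplitude is therefore
\be
\bm M^a=\frac{ig}{\omega}\int d\tau\,{\rm e}^{iE\tau}\Big\{\bm K\,t^a-[t^a,\cA(\tau)]
+\frac{i\bm K}{\omega}\int_\tau^\infty d\tau'\,[t^a,\bm K\cdot\cA(\tau')]\Big\}\,.\label{amp}
\ee
Call $\bm M_0$ its first term and $\bm M_1$ the rest. Then $|\bm M_0|^2=4g^2C_F/\bm K^2$.

On the proton side the line runs over $\tau>0$, the background is $\cA_\zeta\,{\rm e}^{-iq\tau}$, and the colour factor is $t^a[t^a,\cA]=N_c\cA/2$. On the fragmentation side the line runs over $\tau<0$, the background is $\cA_\zeta\,{\rm e}^{iq\tau}$, and the colour factor is $[t^a,\cA]t^a=-N_c\cA/2$. Doing the $\tau$ integrals, the interference of $\bm M_1$ with $\bm M_0$ is
\be
\frac{g^2N_c}{\bm K^2}\,\frac{\bm K\cdot\cA_\zeta}{\omega}\times
\begin{cases}\dfrac{2}{q-i0}+\dfrac1{E-q+i0}&\text{(proton)},\\[3mm]
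\dfrac2q-\dfrac1{E+q}&\text{(fragmentation)}.\end{cases}\label{int}
\ee
The mirror diagrams give the complex conjugate.

Now set $\bm K=-2\omega\bm\theta/p_T$. The constraint $\eta=\rho\cdot K$ becomes $\eta=2\omega(\bm\theta-\bm e)^2/p_T^2$, and $E=\eta/c$ with $c=(\bm\theta-\bm e)^2/\bm\theta^2$. In $4-2\epsilon$ dimensions the gluon phase space multiplied by $4g^2/\bm K^2$ is
\be
\frac{\alpha_s}{\pi}\Big(\frac{\mu}{p_T}\Big)^{2\epsilon}\frac{d\eta}{\eta^{1+2\epsilon}}\,d\Omega\,,\qquad
d\Omega=\frac{{\rm e}^{\epsilon\gamma_E}}{\pi^{1-\epsilon}}\,|\bm\theta-\bm e|^{4\epsilon}\,\frac{d^{2-2\epsilon}\theta}{\bm\theta^2}\,.
\ee
The standard one-loop formula gives $\int d\Omega=-(2/\epsilon)(1-\pi^2\epsilon^2/12+\dots)$, and Eq.~(\ref{S}) follows.

Next insert the correlators~(\ref{defs}) in Eq.~(\ref{int}). On the proton side we need
\be
2\re\!\int dq\,\frac{T[\eta-q,\eta]}{i\pi(q-i0)}\Big(\frac2{q-i0}+\frac1{E-q+i0}\Big)=-2\big(T'-B(\eta,E)\big)\,.
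\ee
This follows by partial fractions from ${\rm Im}\,(q-i0)^{-1}=\pi\delta(q)$, together with $2\partial_1T=T'$ on the diagonal. Comparing with Eq.~(\ref{master}), both bare terms take the form
\be
{\cal N}=\frac{\alpha_sN_c}{2\pi}\Big(\frac\mu{p_T}\Big)^{2\epsilon}\int\frac{d\eta}{\eta^{1+2\epsilon}}\,I[g]\,,\qquad
I[g]=\int d\Omega\;\bm\theta\cdot\bm e\;g(c)\,,
\ee
where
\be
g_{\rm Siv}=T'-B(\eta,\eta/c)\,,\qquad
g_{\rm Col}=h_1[\eta]\int d\zeta\,\frac{\re G}{q}\Big(1+\frac{\eta}{\eta+qc}\Big)\,.
\ee
For a power of $c$, $I$ is a one-loop vector integral:
\begin{align}
I[c^a]&={\rm e}^{\epsilon\gamma_E}\,\frac{\Gamma(-\epsilon)\,\Gamma(1+\epsilon+a)\,\Gamma(1-\epsilon-a)}{\Gamma(1+a)\,\Gamma(-a-2\epsilon)}\nonumber\\
&=\frac a\epsilon+2+a\big[\psi(1+a)+\psi(1-a)+2\gamma_E\big]+O(\epsilon)\,.
\end{align}
We use $\psi(1+a)+\gamma_E=\int_0^1dc\,(1-c^a)/(1-c)$ and superpose powers by a Mellin transform. With $\dot g=c\,\partial_cg$, this gives
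\be
I[g]=\frac{\dot g(1)}{\epsilon}+2g(1)+\int_0^1dc\,\frac{2\dot g(1)-\dot g(c)-\dot g(1/c)}{1-c}+O(\epsilon)\,.\label{I}
\ee
At $\eta=0$ both functions $g$ are independent of $c$, and $I[1]=2+O(\epsilon^2)$. The $O(\epsilon)$ terms of Eq.~(\ref{I}) therefore drop out when we expand
\[
\eta^{-1-2\epsilon}=-\frac{\delta(\eta)}{2\epsilon}+\Big[\frac1\eta\Big]_+-2\epsilon\Big[\frac{\ln\eta}{\eta}\Big]_++\dots
\]
Since $\dot g_{\rm Siv}=\dot B(\eta,\eta/c)$, the finite part for the Sivers term is Eq.~(\ref{NS}). For the Collins term put $\beta=\eta/(\eta+q)$ and $\bar\beta=1-\beta$. The $c$ integral is elementary,
\be
I\Big[1+\frac\eta{\eta+qc}\Big]=2+2\beta^2-\beta\bar\beta\Big(\frac1\epsilon+\ln\beta\bar\beta\Big)\,,
\ee
and the finite part is Eq.~(\ref{NC}).

The result passes three checks.

$i)$ At LO, Eq.~(\ref{master}) reproduces in sign and normalization both derivative terms of the known cross section, Eqs.~(3)--(5) of Ref.~\cite{Fitz}. For the Collins term one integrates by parts in $z$ using $\partial\ln x_0/\partial\ln z=-1/v$, which turns $Ch_1'$ into $v\,h_1\,z\,dC/dz$.

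$ii)$ Equations~(\ref{H}) and~(\ref{S}) reproduce the singular terms of the unpolarized NLO cross section~\cite{HSV}, with $\eta=1-w$. They also give the leading logarithm $(\alpha_s/2\pi)\,8C_F[\ln\eta/\eta]_+$ of the Sivers term found in Ref.~\cite{RSTV}.

$iii)$ The poles of ${\cal N}$ must match twist-3 evolution. They equal $\alpha_sN_cR/(2\pi\epsilon)$, with
\begin{align}
R_{\rm Siv}&=-\frac{T'|_{\eta=0}}2+\int\frac{d\eta}\eta\,\dot B(\eta,\eta)
=-T'|_{\eta=0}+\int\frac{d\eta}\eta\,(\partial_1+\partial_2)\big(T[0,\eta]-T[\eta,\eta]\big)\,,\nonumber\\
R_{\rm Col}&=\int d\zeta\,\re G\int d\eta\;h_1'[\eta]\Big(\frac2q-\frac1{\eta+q}\Big)\,,
\end{align}
after one integration by parts in each case. Write the evolution kernel in $\ln\mu^2$ as $(\alpha_s/2\pi)(P_{qq}+\hat P)$, where $P_{qq}$ is the large-$N$ DGLAP kernel. The poles cancel against the counterterms of the LO cross section if
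\begin{align}
\hat PT(x_0,x_0)&=N_c\int\frac{d\eta}\eta\big(T[0,\eta]-T[\eta,\eta]\big)-N_c\,T(x_0,x_0)\,,\label{PT}\\
\hat PC(z)&=N_c\int_z^1\frac{dz'}{z'}\int d\zeta\,\re G(z',\zeta)\Big(\frac2\zeta-\frac1{\zeta+\ln(z'/z)}\Big)\,.\label{PC}
\end{align}
Equation~(\ref{PT}) is exactly the threshold limit of the kernel of Ref.~\cite{BMP09}, including its contact term $-N_c$. Equation~(\ref{PC}) has the colour factor and the momentum dependence of the soft limit of the kernel of Ref.~\cite{YZK}. Moreover, the Lorentz invariance relation of Ref.~\cite{LIR} becomes $z\,dC/dz=2\int d\zeta\,\re G/\zeta$ at large $N$. It turns the first term of Eq.~(\ref{PC}) into $-N_cC$, the same constant as in Eq.~(\ref{PT}). It also shows that $G$ cannot be neglected near threshold.

Since $B\to T'/2$ as $\eta\to0$, the Sivers bracket in Eq.~(\ref{master}) contains $-(\alpha_sN_c/2\pi)[1/\eta]_+T'$. This explains why Ref.~\cite{RSTV} found a new colour structure in the single logarithm. Equation~(\ref{NS}) should be the threshold limit of that calculation; we have not compared the finite terms.

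We turn to the resummation. Equations~(\ref{unp}) and~(\ref{master}) do not depend on $\mu$, and their soft kernels depend on $N$ only through $\mu N/p_T$, apart from an overall power. We can therefore remove all their large logarithms by choosing
\be
\mu=\mu_s=p_T/\bar N\,,\qquad \bar N=N{\rm e}^{\gamma_E}.
\ee
In momentum space one takes for $N$ the logarithmic slope of the distributions at the dominant $x_0$. The large logarithms then sit in $H$, and are resummed by~\cite{BNP}
\be
H(Q^2,\mu_s)=H(Q^2,Q)\exp\int_Q^{\mu_s}\frac{d\mu}\mu\Big(2\Gamma_{\rm cusp}\ln\frac{Q^2}{\mu^2}+2\gamma^V\Big)\,,\label{RG}
\ee
where $\Gamma_{\rm cusp}=C_F\alpha_s/\pi+\dots$ and $\gamma^V=-3C_F\alpha_s/2\pi+\dots$. Take $\Gamma_{\rm cusp}$ at three loops and $\gamma^V$ at two, and use Eqs.~(\ref{H})--(\ref{NS}). Then Eq.~(\ref{master}) has next-to-next-to-leading logarithmic accuracy, in terms of the correlators at $\mu_s$. Transporting the correlators from a distant scale at that accuracy needs two-loop twist-3 evolution; see Ref.~\cite{twoloop} for the Qiu--Sterman function.

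At next-to-leading logarithmic (NLL) accuracy the soft kernels are needed only at tree level, and
\be
A_N=\frac{\displaystyle\sum_qe_q^2\int\frac{dz}z\,H\,\frac2{p_T}\Big[-\sigma_U\,x\frac{dT(x,x)}{dx}\,D(z)+\sigma_T\,x\frac{dh_1(x)}{dx}\,C(z)\Big]}
{\displaystyle\sum_qe_q^2\int\frac{dz}z\,H\,\sigma_U\,f(x)\,D(z)}\;\Bigg|_{x=x_0,\ \mu=\mu_s}.\label{AN}
\ee

One may prefer to specify all functions at $\mu=p_T$. Evolving them to $\mu_s$, each Mellin moment of the LO numerator and denominator is multiplied by the same factor ${\cal R}$, and the twist-3 functions are modified:
\be
{\cal R}=H(Q^2,p_T)\exp\Big[4\int_{\mu_s}^{p_T}\frac{d\mu}\mu\,\Gamma_{\rm cusp}\ln\frac\mu{\mu_s}\Big]\,,\qquad
(T,C)\to\Big[\frac{\alpha_s(p_T)}{\alpha_s(\mu_s)}\Big]^{2\hat P/\beta_0}(T,C)\,,\label{NLL}
\ee
with $\beta_0=11-2n_f/3$. Here ${\cal R}$ follows from the $\mu$ dependence of Eq.~(\ref{S}). The first power of $\hat P$ is given by Eqs.~(\ref{PT}) and~(\ref{PC}). Higher powers use the known off-diagonal kernels~\cite{BMP09,MZ}.

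The cancellation of double logarithms holds beyond NLL. Divide the Mellin moments of the spin-dependent soft kernels by that of $S$. Since $H$ drops out, the $\mu$ dependence of this ratio is compensated by that of $T/f$, or of $h_1(C,G)/(fD)$. Their $\overline{\rm MS}$ anomalous dimensions contain no $\ln\mu$, so the ratio has at most $k$ powers of $\ln\mu$ at order $\alpha_s^k$. It depends on $\mu$ only through $\mu N/p_T$ and $\alpha_s(\mu)$. Hence the ratio of spin-dependent to unpolarized coefficient functions grows at most like $N\alpha_s^k\ln^kN$, while each of them separately contains $\alpha_s^k\ln^{2k}N$. Near threshold, correcting only the denominator of $A_N$, as explored in Ref.~\cite{Fitz}, therefore produces a spurious suppression. This applies to the Collins term as well as to the Sivers term.

Finally we compare with the TMD ansatz. Equation~(\ref{AN}) involves only the transversity and the first moments of the Sivers and Collins functions, the same input as in Ref.~\cite{source}. The additional twist-3 function $\tilde H\propto\int d\zeta\,\re G$ of the full LO formula~\cite{Fitz} is suppressed by $1/N$.

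The weights differ, however. The ansatz measures the two intrinsic momenta along the purely spatial c.m.\ vectors $\hat X$ and $e'=e-\cot(\vartheta/2)\,P_h/E_h$, where $\vartheta$ is the polar angle of the hadron. Soft-gluon factorization requires $e$ for both. Relative to Eq.~(\ref{AN}), the Sivers and Collins terms of the ansatz are thus multiplied by
\be
\frac{r\cdot\hat X}{r\cdot e}=1-v\,,\qquad \frac{r\cdot e'}{r\cdot e}=(1-x_0)\sin^2\frac\vartheta2\,,
\ee
respectively. Such LO differences between the two approaches are known~\cite{GK,LO}. Equation~(\ref{AN}) shows that soft radiation does not remove them, because at NLL accuracy it only changes the scale and supplies a spin-independent factor.

\section*{Conclusions}

We have factorized the Sivers and Collins contributions to $A_N$ in $\ell p^\uparrow\to h+X$ near threshold to all orders in $\alpha_s$, given collinear twist-3 factorization. We have computed their one-loop kernels and resummed the threshold logarithms. The double logarithms cancel in the asymmetry. At NLL accuracy $A_N$ can be predicted from the functions measured in SIDIS and $e^+e^-$ annihilation, provided one uses the weights of Eq.~(\ref{AN}) and the scale $p_T/\bar N$. This gives the test proposed in Ref.~\cite{source} a form that holds beyond tree level.

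We have not obtained the NLO Collins term away from threshold, and we have made no comparison with data. The method needs $p_T/\bar N$ to be perturbative. This is doubtful at HERMES, and points to large $P_T$ at the Electron-Ion Collider.

\begin{footnotesize}
\begin{thebibliography}{99}
\bibitem{source} M.~Anselmino, M.~Boglione, U.~D'Alesio, S.~Melis, F.~Murgia and A.~Prokudin, arXiv:0907.3829.
\bibitem{hermes} A.~Airapetian et al.\ (HERMES), arXiv:1310.5070.
\bibitem{gpm} M.~Anselmino et al., arXiv:0911.1744 and arXiv:1404.6465; U.~D'Alesio, C.~Flore and F.~Murgia, arXiv:1701.01303.
\bibitem{QS} J.-W.~Qiu and G.~Sterman, Phys.\ Rev.\ D 59 (1999) 014004.
\bibitem{LO} Z.-B.~Kang, A.~Metz, J.-W.~Qiu and J.~Zhou, Phys.\ Rev.\ D 84 (2011) 034046; L.~Gamberg, Z.-B.~Kang, A.~Metz, D.~Pitonyak and A.~Prokudin, Phys.\ Rev.\ D 90 (2014) 074012.
\bibitem{LIR} K.~Kanazawa, Y.~Koike, A.~Metz, D.~Pitonyak and M.~Schlegel, Phys.\ Rev.\ D 93 (2016) 054024.
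\bibitem{HSV} P.~Hinderer, M.~Schlegel and W.~Vogelsang, Phys.\ Rev.\ D 92 (2015) 014001; erratum, ibid.\ 93 (2016) 119903.
\bibitem{RSTV} D.~Rein, M.~Schlegel, P.~Tollk\"uhn and W.~Vogelsang, arXiv:2503.16097 and arXiv:2503.16119.
\bibitem{Fitz} S.~Fitzgibbons, M.~Malda, J.~Marsh, D.~Pitonyak and P.~Smith, Phys.\ Lett.\ B 852 (2024) 138606, arXiv:2401.02391.
\bibitem{SS} D.~Scantamburlo and M.~Schlegel, arXiv:2603.10628.
\bibitem{thr} E.~Laenen, G.~Oderda and G.~Sterman, hep-ph/9806467; D.~de Florian and W.~Vogelsang, hep-ph/0501258; T.~Becher and M.~D.~Schwartz, arXiv:0911.0681.
\bibitem{BNP} T.~Becher, M.~Neubert and B.~D.~Pecjak, hep-ph/0607228.
\bibitem{bg} I.~Balitsky and A.~Tarasov, arXiv:1505.02151; I.~Scimemi, A.~Tarasov and A.~Vladimirov, arXiv:1901.04519.
\bibitem{largex} Z.-B.~Kang, K.~Samanta, D.~Y.~Shao and Y.-L.~Zeng, arXiv:2211.08341; O.~del Rio, A.~Prokudin, I.~Scimemi and A.~Vladimirov, arXiv:2501.17274.
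\bibitem{BMP03} D.~Boer, P.~J.~Mulders and F.~Pijlman, Nucl.\ Phys.\ B 667 (2003) 201.
\bibitem{MM} S.~Meissner and A.~Metz, Phys.\ Rev.\ Lett.\ 102 (2009) 172003.
\bibitem{soft} C.~W.~Bauer, D.~Pirjol and I.~W.~Stewart, hep-ph/0109045; I.~Feige and M.~D.~Schwartz, arXiv:1403.6472.
\bibitem{BMP09} V.~M.~Braun, A.~N.~Manashov and B.~Pirnay, Phys.\ Rev.\ D 80 (2009) 114002; erratum, ibid.\ 86 (2012) 119902.
\bibitem{YZK} F.~Yuan and J.~Zhou, Phys.\ Rev.\ Lett.\ 103 (2009) 052001; Z.-B.~Kang, arXiv:1012.3419.
\bibitem{twoloop} \emph{Quark Sivers Function and Qiu-Sterman Evolution at Two Loops}, arXiv:2612.37784.
\bibitem{MZ} J.~P.~Ma and G.~P.~Zhang, arXiv:1701.04141.
\bibitem{GK} L.~Gamberg and Z.-B.~Kang, arXiv:1009.1936.
\end{thebibliography}
\end{footnotesize}

\end{document}
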